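\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainquestion}[mainthm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fto}{\rightsquigarrow}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
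\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cVal}{cVal}

\title{The optimal bound on the diagonal dimension\\ of wrapped Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest diagonal dimension of the $\ZZ$-graded wrapped Fukaya category of a Weinstein manifold or sector of dimension $2n\ge 2$ is exactly $n+1$. The upper bound holds over every field and for all grading/orientation data, and it requires no polarization. To prove it, we introduce a filtration parameter and approximate the wrapped Fukaya category by a finite-dimensional algebra of global dimension at most $n$. Equality holds for the product of a thrice-punctured torus with $(\mathbb C^*)^{n-1}$. This strengthens the embedding bound of Hanlon, Hicks, and Lazarev, removes its hypothesis, and answers one of their questions.
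\end{abstract}

\section{Introduction}

The diagonal dimension $\Ddim(C)$ of a dg or $A_\infty$ category $C$ counts the cones needed to build the diagonal bimodule from product bimodules, up to summands \cite{BF,EL}. Over a field it dominates the Rouquier dimension \cite{Rou}:
\[ \Rdim(C)\le \Ddim(C). \]
The two can differ. A smooth projective curve of positive genus has Rouquier dimension one and diagonal dimension two \cite{Ola}.

Let $X$ be a Weinstein manifold of dimension $2n$ with wrapped Fukaya category $\W(X)$. Hanlon, Hicks, and Lazarev \cite{HHL} bound $\Ddim \W(X)$ by geometric quantities. For a Morse function $f$ on a closed manifold $M$ they prove $\Ddim\W(T^*M)\le|\cVal(f)|-1$, where $\cVal$ denotes the set of critical values. A self-indexing $f$ then gives the bound $n$. For general $X$ they prove
\begin{equation}\label{eq:hhl}
\Ddim\W(X)\le |A_H(\mathfrak c_X\cap\phi(\mathfrak c_X))|-1
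\qquad\text{and}\qquad
\Ddim\W(X)\le|\cVal(\pi)|-1 .
\end{equation}
Here $\mathfrak c_X$ is the skeleton, $\phi$ is the flow of a Hamiltonian $H$ for which the intersection is transverse and lies in the smooth strata, $A_H$ is the action, and $\pi$ is a Lefschetz fibration on $X$.

There are also bounds in terms of $n$ alone, under conditions on the tangent bundle. Bai and C\^ot\'e \cite{BC} prove $\Rdim\W(X)\le\max(n,2n-3)$ when $X$ is polarizable. The last main theorem of \cite{HHL} states that
\begin{equation}\label{eq:embed}
\Rdim\W(X)\le n+1
\end{equation}
when $X$ is graded by a Lagrangian distribution that is trivial as a vector bundle. In \cite[Section 1.2]{HHL} the authors ask whether the Rouquier dimension can exceed $n$, and they raise the same question for the diagonal dimension. We answer the following quantitative form of the latter.

\begin{mainquestion}\label{q:main}
How large can $\Ddim\W(X)$ be for a Weinstein manifold $X$ of dimension $2n$?
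\end{mainquestion}

\subsection{Results}

We work over an arbitrary field $k$. As in \cite{HHL}, wrapped Fukaya categories are $\ZZ$-graded by a choice of grading/orientation data \cite[Section 5.3]{GPSm}, which exists whenever $2c_1(X)=0$. A Weinstein sector is a Liouville sector whose convex completion and symplectic boundary are Weinstein up to deformation. This includes Weinstein manifolds and Weinstein pairs.

\begin{mainthm}[Section \ref{sec:upper}]\label{thm:upper}
For every Weinstein sector $X$ of dimension $2n$ and all grading/orientation data,
\[ \Ddim\W(X)\le n+1 . \]
\end{mainthm}

This implies \eqref{eq:embed} with no assumption on the tangent bundle. It applies to graded Weinstein manifolds that have no polarization; see \cite{ALW,War} for examples. The bound cannot be lowered in any dimension.

\begin{mainthm}[Section \ref{sec:lower}]\label{thm:lower}
Let $n\ge1$, let $\Sigma'$ be a thrice-punctured torus, and let $X_n=\Sigma'\times T^*T^{n-1}$. There are grading/orientation data on $X_n$ for which
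\[ \Ddim\W(X_n)=n+1 . \]
\end{mainthm}

So the answer to Question \ref{q:main} is $n+1$, and the diagonal dimension can exceed half the dimension even for polarized Weinstein manifolds. By \eqref{eq:hhl}, every Hamiltonian as above on $X_n$ has at least $n+2$ action values, and every Lefschetz fibration on $X_n$ has at least $n+2$ critical values. For cotangent bundles, $n+1$ action values suffice.

Theorem \ref{thm:upper} comes from a structural statement.

\begin{mainthm}[Section \ref{sec:upper}]\label{thm:structure}
For $X$ as in Theorem \ref{thm:upper}, there is a finite-dimensional algebra $P$ of global dimension at most $n$ with the following property. The identity functor of the derived category of $\W(X)$-modules is a direct summand of a composite of colimit-preserving functors through the derived category of graded $P[t]$-modules.
\end{mainthm}

The proof is an induction over the Lefschetz fibrations of Giroux and Pardon \cite{GP}. Passing from the fiber to the total space takes two steps: multiplying by a disc with stops, and attaching thimbles. A direct estimate of the diagonal loses one cone at each step. With a filtration parameter $t$, and up to controlled errors, the two steps together cost only one. The parameter is shared by all stages of the induction, so it adds a single cone at the end.

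\subsection{Further context}

The proof of \eqref{eq:embed} in \cite[Section 5]{HHL} embeds $X$ in the contact manifold $\mathbb R^{2n+1}$ and presents $\W(X)$ as a localization of a poset category. That argument also bounds the diagonal dimension, so it gives Theorem \ref{thm:upper} under the hypothesis of \eqref{eq:embed}. Our parameter $t$ is an algebraic substitute for the last coordinate of $\mathbb R^{2n+1}$. It is modeled on Tamarkin's extra variable \cite{Tam} and on the doubling construction in \cite{NS,GPSm}. Generation up to small interleaving errors has been studied for filtered Fukaya categories in \cite{ABC,GVZ}. Lemma \ref{lem:polygon} below is a discrete Rees construction, and Lemma \ref{lem:filling} adapts Auslander's argument on algebras of finite representation type \cite{Aus}.

Theorem \ref{thm:lower} is an analogue of Olander's theorem on curves \cite{Ola}, with a different proof. Hanlon and Hicks \cite[Section 2]{HH} had noticed, for the pair of pants, that Hamiltonian perturbations did not yield a resolution of the diagonal of length one.

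\subsection{Outline}

Section \ref{sec:cat} is purely algebraic and contains the inductive step. Section \ref{sec:symp} puts wrapped Fukaya categories into the form that this step requires. Section \ref{sec:app} proves the three theorems, and Section \ref{sec:questions} records what remains open.

\section{Categorical setup}\label{sec:cat}

\subsection{Diagonal dimension and retracts}

Categories are small dg categories over $k$, taken up to Morita equivalence. Tensor products and pushouts are derived. We write $D(C)$ for the $k$-linear stable $\infty$-category of $C$-modules and $\Perf C$ for its compact objects. A \emph{functor} $f\colon C\to C'$ means a dg functor to $\Perf C'$. It induces an adjoint pair $(f_!,f^*)$ of cocontinuous functors. Modules over a pushout form the fiber product of the module categories.

We identify bimodules with cocontinuous $k$-linear endofunctors of $D(C)$. The diagonal $\Delta_C$ is the identity, and $C$ is \emph{smooth} if $\Delta_C$ is compact. The \emph{product bimodules} are
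\[ G\boxtimes G'=\Hom(G',-)\otimes G,\qquad G,G'\in\Perf C . \]
Let $\langle T\rangle_d$ consist of the summands of objects with a $d$-step filtration whose quotients are finite sums of shifts of $T$. Then $\Ddim C\le d$ means that $\Delta_C\in\langle G\boxtimes G'\rangle_{d+1}$ for some $G$ and $G'$.

A \emph{linear category} is a dg category concentrated in degree zero. It is \emph{finite} if it has finitely many objects and finite-dimensional morphism spaces. For a linear category $P$, let $\hd P$ be the projective dimension of $\Delta_P$. This number is subadditive under tensor products and is unchanged by adjoining direct sums of objects. It is at most one for the path category of a quiver. It bounds the global dimension, with equality when $P$ is finite and its simple modules have endomorphism ring $k$ \cite{Hap}.

\begin{definition}
We call $C$ a \emph{retract} of $E$ if $\Delta_C$ is a summand of $\psi\varphi$ for some cocontinuous $k$-linear functors $\varphi\colon D(C)\to D(E)$ and $\psi\colon D(E)\to D(C)$.
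\end{definition}

This relation is transitive. The functors need not preserve compact objects.

\begin{lemma}\label{lem:retract}
If $C$ is smooth and is a retract of $E$, then $\Ddim C\le\Ddim E$. If moreover $E$ is linear, then $\Ddim C\le\hd E$.
\end{lemma}

\begin{proof}
This is the compactness argument of \cite[Section 3]{Rou}. Say that a $C$-bimodule $M$ has property $(*_d)$ if every map from a compact bimodule to $M$ factors through an object of some $\langle G\boxtimes G'\rangle_d$. This property passes to shifts, summands, sums, and filtered colimits.

Suppose $M'\to M\to M''$ is exact, where $M'$ has $(*_{d})$ and $M''$ has $(*_1)$. Let $T\to M$ be a map with $T$ compact. Factor $T\to M''$ through some $F''\in\langle G\boxtimes G'\rangle_1$. The fiber $T'$ of $T\to F''$ is compact and maps to $M'$. After enlarging $G$ and $G'$, this map factors through some $F'\in\langle G\boxtimes G'\rangle_d$. Then $T\to M$ factors through $T\sqcup_{T'}F'$, which is an extension of $F''$ by $F'$. So $M$ has $(*_{d+1})$.

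If $T$ is a product bimodule over $E$, then $\psi T\varphi$ is the tensor product of a left and a right $C$-module. It is therefore a filtered colimit of product bimodules and has $(*_1)$. If $\Ddim E\le d$ or $\hd E\le d$, it follows that $\psi\Delta_E\varphi$ has $(*_{d+1})$, and hence so does $\Delta_C$. Apply this to the identity map of $\Delta_C$.
\end{proof}

\subsection{Filtered functors and their defects}

Let $R=k[t]$, where $t$ has cohomological degree zero and \emph{weight} one. Let $\T$ be the derived category of weight-graded $R$-modules, and put $D(C)[t]=D(C)\otimes\T$. An object of $D(C)[t]$ is a sequence $\cdots\to M_s\to M_{s+1}\to\cdots$ in $D(C)$. Thus $D(C)[t]=D(C\otimes\bZ)$, where $\bZ$ is the path category of the bi-infinite linear quiver. Set $M\wt{j}_s=M_{s-j}$, so that $t$ is a map $M\wt1\to M$. Write $M/t$ for its cone.

A \emph{filtered functor} $g\colon P\fto C$ is a dg functor from $P$ to the compact objects of $D(C)[t]$. It extends to a functor $g_!\colon D(P)[t]\to D(C)[t]$ with right adjoint $g^*$, and both are cocontinuous and $\T$-linear. Filtered functors can be composed, and they can be tensored over $R$. An ordinary functor becomes a filtered one after tensoring with $R$, and we call such filtered functors \emph{constant}. The \emph{defect} of $g$ is
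\[ J(g)=\cone\bigl(g_!g^*\to\Delta_C\otimes R\bigr). \]
It is a \emph{filtered bimodule}, that is, an object of $D(C^{op}\otimes C)[t]$. It vanishes exactly when $g^*$ is fully faithful, for instance when $g$ is a localization.

\begin{definition}
Let $N\ge1$. A filtered bimodule is \emph{$N$-elementary} if it has the form $J'\oplus J''$, where $t\colon J'\wt1\to J'$ is null-homotopic and $J''/t$ is concentrated in weights $\le-N$. It is \emph{$(\delta,N)$-small} if it has a filtration with at most $\delta$ steps and $N$-elementary quotients. A filtered functor is a \emph{$(\delta,N)$-quotient} if its defect is $(\delta,N)$-small.
\end{definition}

Elementary bimodules are preserved by finite sums, by tensor products over $R$ with each other or with bimodules of the form $M\otimes R$, and by $J\mapsto h_!Jh^*$ for constant $h$.

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item[(a)] If $J(g)=0$, then $J(hg)\simeq J(h)$. If $h$ is constant, $J(h)=0$, and $g$ is a $(\delta,N)$-quotient, then $hg$ is a $(\delta,N)$-quotient.
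\item[(b)] The tensor product of a $(\delta,N)$-quotient and a $(\delta',N)$-quotient is a $(\delta+\delta'+\delta\delta',N)$-quotient.
\item[(c)] Let $P_1\leftarrow P_0\to P_2$ and $C_1\leftarrow C_0\to C_2$ be diagrams of constant functors. Let $g_i\colon P_i\fto C_i$ be $(\delta_i,N)$-quotients commuting with these functors up to equivalence. Then the induced filtered functor $g$ between the pushouts is a $(\delta_0+\delta_1+\delta_2,N)$-quotient. If $J(g_0)=0$, it is a $(\max(\delta_1,\delta_2),N)$-quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the exact triangle $h_!J(g)h^*\to J(hg)\to J(h)$.

For (b), the counit of $g\otimes g'$ is the tensor product of the two counits. So $J(g\otimes g')$ has a filtration with quotients $J(g)\otimes\Delta$, $\Delta\otimes J(g')$, and $J(g)\otimes_RJ(g')[-1]$.

For (c), note that $\Hom(J(g)M,M')$ is the fiber of $\Hom(M,M')\to\Hom(g^*M,g^*M')$. Both terms are fiber products over the three indices $i$, naturally in $M$ and $M'$. By the Yoneda lemma, $J(g)$ is the pushout of the three bimodules $c_{i!}J(g_i)c_i^*$, where $c_i$ is the functor from $C_i$ to the pushout. Both claims follow.
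\end{proof}

\begin{definition}
We write $\adim C\le n$ if there is a $\delta$ such that, for every $N$, there is a $(\delta,N)$-quotient $P\fto C$ with $P$ a finite linear category and $\hd P\le n$.
\end{definition}

The errors allowed here disappear after passing to summands.

\begin{prop}\label{prop:split}
If $g\colon P\fto C$ is a $(\delta,N)$-quotient and $N\ge\delta$, then $C$ is a retract of $P\otimes\bZ$.
\end{prop}

\begin{proof}
For a filtered module or bimodule $M$, put $L(M)=\cone(M_{-1}\to\colim_sM_s)$. The functor $L$ is cocontinuous, and $L(\Delta_C\otimes R)=\Delta_C$. For $j\ge0$, the map $t^j$ induces an isomorphism $L(\Delta_C\otimes R\wt j)\to L(\Delta_C\otimes R)$.

Let $J=J'\oplus J''$ be $N$-elementary and let $0\le s<N$. Then $L(J''\wt s)=0$, so the map $L(J\wt{s+1})\to L(J\wt s)$ is null. We claim that, for $(\delta,N)$-small $J$, the map $L(J\wt\delta)\to L(J)$ is null. Choose an exact triangle $J_1\to J\to J_2$ with $J_2$ elementary and $J_1$ being $(\delta-1,N)$-small. The map $L(J\wt\delta)\to L(J\wt{\delta-1})$ vanishes in $L(J_2\wt{\delta-1})$, so it lifts to $L(J_1\wt{\delta-1})$. By induction on $\delta$, the latter maps by zero to $L(J_1)$. This proves the claim.

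The natural map $\Delta_C=L(\Delta_C\otimes R)\to L(J(g))$ factors through $L(J(g)\wt\delta)$, so it is null. Hence $\Delta_C$ is a summand of $L(g_!g^*)$. This bimodule is the functor $M\mapsto Lg_!g^*(M\otimes R)$, which factors through $D(P)[t]=D(P\otimes\bZ)$.
\end{proof}

\subsection{Approximating a polygon}

Let $A_m$ be the path category of $E_1\to\cdots\to E_m$. In $\Perf A_m$ put
\[ S_0=E_m,\qquad S_1=E_1,\qquad S_i=\cone(E_{i-1}\to E_i)\quad(2\le i\le m). \]
We do not distinguish a quiver from its path category. The next lemma makes all the $S_i$ into vertices of a single quiver without relations.

\begin{lemma}\label{lem:polygon}
For all $m,N\ge1$ there are a finite tree quiver $\Gamma$ and a $(2,N)$-quotient $z\colon\Gamma\fto A_m$ such that each $S_i\otimes R$ is the image of a vertex.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. Let $m=2$. Write $E=E_1$ and $S=S_2$, and omit the factors $\otimes R$. Let $c\colon S[-1]\to E$ be the morphism with cone $E_2$, and put
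\[ G_j=\cone\bigl(t^jc\colon S\wt j[-1]\to E\bigr),\qquad 0\le j\le N . \]
Define $\Gamma$ and $z$ by the following diagram, in which the two copies of $G_N$ are one vertex:
\[ E\to G_N\to G_{N-1}\to\cdots\to G_0=E_2,\qquad G_N\to S\wt N\to S\wt{N-1}\to\cdots\to S\wt0 . \]
The map $G_{j+1}\to G_j$ is the identity on $E$ and $t$ on $S$. The maps $E\to G_N\to S\wt N$ are the canonical ones, and the remaining maps are $t$.

Let $p,q\colon A_2\to k$ be the functors taking the triangle $E\to E_2\to S$ to $k\to k\to0$ and to $0\to k\to k$, respectively. Every module $M$ sits in a natural triangle $p(M)\otimes E\to M\to q(M)\otimes S$. For a bimodule $M$ and $\varphi,\psi\in\{p,q\}$, put $M(\varphi,\psi)=\varphi_!M\psi^*(k)$. Using this triangle on both sides, we see that $M$ has a four-step filtration whose quotients are the complexes $M(\varphi,\psi)$ tensored with product bimodules. The same holds for filtered bimodules. The two-term resolution of $\Delta_{A_2}$ shows that $\Delta_{A_2}(p,q)=0$, and that the other three values are $k$, generated by the term at $E_2$.

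The two-term resolution of $\Delta_\Gamma$ gives
\[ (z_!z^*)(\varphi,\psi)=\cone\Bigl(\bigoplus_{x\to y}\varphi z(x)\otimes_R\psi z(y)^\vee\longrightarrow\bigoplus_x\varphi z(x)\otimes_R\psi z(x)^\vee\Bigr). \]
The representation $pz$ is $R$ at $E$ and at every $G_j$, with identity maps, and it is zero elsewhere. The representation $qz$ is zero at $E$ and is $t^jR$ at $G_j$ and at $S\wt j$, with the inclusions as maps. We compute the four cases.
\begin{itemize}
\item For $(p,p)$ we get the cellular chains of a tree, hence $R$.
\item For $(q,q)$ we get the cellular chains of a tree, with the boundaries of $2N$ edges multiplied by $t$. The result is $R\oplus(R/t)^{2N}$.
\item For $(q,p)$ the only nonzero terms are $t^jR$ at $G_j$ and $t^{j+1}R$ at the arrow $G_{j+1}\to G_j$. Each arrow cancels its source, which leaves $R$ at $G_0$.
\item For $(p,q)$ the terms at $G_j$ and at $G_{j+1}\to G_j$ are both $t^{-j}R$, and they cancel for $j<N$. There remain the terms at $G_N$ and at the two arrows $E\to G_N\to S\wt N$. Each of these arrow terms maps isomorphically to the term $t^{-N}R$ at $G_N$. The result is $t^{-N}R[1]$.
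\end{itemize}
In the first three cases the counit maps the copy of $R$ at $G_0=E_2$ isomorphically to $\Delta_{A_2}(\varphi,\psi)\otimes R$. So the filtration of $J(z)$ has only two nonzero quotients. One is killed by $t$, and the other is generated in weight $-N$. Both are $N$-elementary.

For $m>2$, the category $A_m$ is an iterated pushout of the arrows $E_{i-1}\to E_i$ along the objects $E_i$. Glue $m-1$ copies of the tree above along the corresponding vertices, and apply the last sentence of Lemma \ref{lem:calculus}(c).
\end{proof}

\subsection{Approximating a thimble}

A thimble will correspond to a functor to $k$. The next lemma factors such a functor through a linear category of small dimension.

\begin{lemma}\label{lem:filling}
Let $P$ be a finite linear category with $\hd P<\infty$, let $v\colon P\fto k$ be a filtered functor, and let $N\ge1$. There are a finite linear category $U$ with $\hd U\le2$, a linear functor $f\colon P\to U$, and a $(2,N)$-quotient $u\colon U\fto k$ such that $uf\simeq v$. If $P$ is a disjoint union of copies of $k$ and $v$ is constant, we can take $\hd U\le1$.
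\end{lemma}

\begin{proof}
The functor $v$ is a complex of graded $P\otimes R$-modules with finitely generated cohomology. This algebra is noetherian of finite global dimension, so we may replace $v$ by a bounded complex of finitely generated projective modules. Then $v$ is a strict linear functor to the category $\mathcal U$ described next.

Fix suitable intervals $[a,b]$ and $[d,e]$. Let $A$ be the category of the modules $R\wt a,\dots,R\wt b$ with maps of weight zero. It is a linear quiver, with arrows given by $t$. Let $\mathcal U$ be the category of complexes of finite sums of objects of $A$, concentrated in degrees $[d,e]$. Its morphisms are chain maps, \emph{not} taken up to homotopy.

Since $A$ is hereditary of finite representation type, $\mathcal U$ has finitely many indecomposable objects. They are the one-term complexes $R\wt i$ and the two-term complexes $t^{i-j}\colon R\wt i\to R\wt j$. Each has endomorphism ring $k$. Submodules of projective $A$-modules are projective, so $\mathcal U$ has kernels. Hence every finitely presented $\mathcal U$-module has projective dimension at most two. Let $U\subset\mathcal U$ be a finite full subcategory containing all indecomposables and the image of $v$. Then $\hd U\le2$.

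We have $v=w\iota f$, where $f\colon P\to U$ is the strict functor above, $\iota\colon U\to A$ regards a complex as an object of $\Perf A$, and $w\colon A\fto k$ is the tautological filtered functor. Put $u=w\iota$.

We claim that $J(\iota)=0$. It suffices to show that $\iota_!\iota^*Q\to Q$ is an isomorphism for each object $Q$ of $A$. The module $\iota^*Q$ is the complex whose term in degree $-i$ is
\[ V\mapsto\Hom_A(V^i,Q),\qquad d\le i\le e. \]
For $i>d$, this term is represented by the contractible complex $Q\xrightarrow{1}Q$ in degrees $i-1$ and $i$. So it is killed by $\iota_!$. The term with $i=d$ is a subcomplex, and it is represented by $Q[-d]$. Its inclusion therefore induces an isomorphism $Q\to\iota_!\iota^*Q$. This inclusion classifies the identity of $Q$, so its composite with the counit is the identity. The claim follows.

Finally, let $r=b-a$. The two-term resolution of $\Delta_A$ identifies $w_!w^*$ with the cone of the map $R\wt1^{r}\to R^{r+1}$ given by $t$ times the incidence matrix of the quiver. Thus $J(w)\simeq(R/t)^r[1]$, which is killed by $t$. By Lemma \ref{lem:calculus}(a), $u$ is a $(1,N)$-quotient.

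For the last assertion, $v$ is a list of finite sums of shifts of $k$. Compose the functor of Lemma \ref{lem:polygon} for $m=2$ with the localization $A_2\to k$ that kills $E_2$ and sends $E_1$ to $k$. This gives a $(2,N)$-quotient from a tree to $k$, with vertices mapping to $k$ and to $k[1]$. Glue shifted copies of it end to end. By Lemma \ref{lem:calculus}(c), we get a $(2,N)$-quotient from a tree whose image contains any prescribed finite set of shifts of $k$. Let $U$ be this tree with the required direct sums adjoined.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $C$ be the pushout of
\begin{equation}\label{eq:pushout}
B\otimes A_m\longleftarrow\coprod_{i=1}^mB\longrightarrow\coprod_{i=1}^mk ,
\end{equation}
where the $i$th copy of $B$ maps to the left by $b\mapsto b\otimes S_i$, and to the $i$th copy of $k$ by an arbitrary functor $v_i$. Suppose that either $n\ge2$ and $\adim B\le n-1$, or $n=1$ and $B$ is a finite disjoint union of copies of $k$. Then $\adim C\le n$.
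\end{prop}

\begin{proof}
Fix $N$. Take a $(\delta,N)$-quotient $g\colon P\fto B$ with $P$ finite linear, $\hd P\le n-1$, and $\delta$ independent of $N$. When $n=1$, take the identity. Let $z\colon\Gamma\fto A_m$ be as in Lemma \ref{lem:polygon}. By Lemma \ref{lem:filling}, each $v_ig$ factors through a $(2,N)$-quotient $u_i\colon U_i\fto k$ with $\hd U_i\le n$. We obtain a diagram of finite linear categories
\[ P_1=P\otimes\Gamma\xleftarrow{\ f_1\ }P_0=\coprod_{i=1}^mP\xrightarrow{\ f_2\ }P_2=\coprod_{i=1}^mU_i , \]
where $f_1$ includes the $i$th copy of $P$ at the vertex lying over $S_i$. This diagram maps to \eqref{eq:pushout} by $g\otimes z$, $\coprod g$, and $\coprod u_i$. By Lemma \ref{lem:calculus}(b) and (c), the induced filtered functor from its pushout to $C$ is a $(4\delta+4,N)$-quotient.

The pushout need not be linear, so we replace it by the Grothendieck construction $P'$. This is the finite linear category containing $P_0$, $P_1$, and $P_2$ as disjoint full subcategories, whose only other morphisms are
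\[ P'(x,y)=P_i(f_ix,y)\qquad(x\in P_0,\ y\in P_i,\ i=1,2). \]
A $P'$-module consists of modules $M_i$ over $P_i$ and two maps $f_i^*M_i\to M_0$. Modules over the pushout form the full subcategory where these maps are isomorphisms. So the functor from $P'$ to the pushout has zero defect, and $P'\fto C$ is again a $(4\delta+4,N)$-quotient.

Let $j_i\colon P_i\to P'$ be the inclusions. The description of $P'$-modules gives an exact triangle
\[ \bigoplus_{i=1,2}j_{0!}\,\Delta_{P_0}\,(j_if_i)^*\longrightarrow\bigoplus_{i=0,1,2}j_{i!}\,\Delta_{P_i}\,j_i^*\longrightarrow\Delta_{P'} . \]
The operations applied to the $\Delta_{P_i}$ take projective bimodules to projective bimodules. Therefore
\[ \hd P'\le\max(\hd P_0+1,\ \hd P_1,\ \hd P_2)\le n. \qedhere \]
\end{proof}

\section{Symplectic tools: pushout presentations}\label{sec:symp}

\subsection{Background}

Wrapped Fukaya categories are invariant under deformation. We use the following results of Ganatra, Pardon, and Shende \cite{GPS}, for Weinstein sectors.
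\begin{enumerate}
\item[(W1)] The K\"unneth functor $\W(X)\otimes\W(Y)\to\W(X\times Y)$ is a Morita equivalence. It sends a pair of Lagrangians to a cylindrical perturbation of their product (Theorem 1.5 and Corollary 1.18).
\item[(W2)] If $X$ is glued from $X_1$ and $X_2$ along a collar $F\times T^*[0,1]$ with $F$ Weinstein, then $\W(X)$ is Morita equivalent to the pushout of $\W(X_1)\leftarrow\W(F\times T^*[0,1])\to\W(X_2)$ (Theorems 1.28 and 1.35).
\item[(W3)] Removing a Weinstein stop induces a localization (Theorem 1.20).
\item[(W4)] If the stop contains a Weinstein hypersurface $F$ together with a positive pushoff of $F$, then the collar of $F$ induces a fully faithful functor (Example 10.7).
\item[(W5)] The category $\W(X)$ is smooth (Corollary 1.19).
\end{enumerate}

For $m\ge1$, let $D_m$ be the sector associated with a disc with $m+1$ stops. Let $\gamma_0,\dots,\gamma_m$ be the arcs in its boundary collars, in cyclic order. There is a Morita equivalence $\W(D_m)\simeq A_m$ taking $\gamma_i$ to a shift of $S_i$ \cite{HKK,GPS}. Since $D_m$ is contractible, any grading/orientation data on a product $F\times D_m$ come from $F$.

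\begin{lemma}\label{lem:collar}
Let $F$ be a Weinstein manifold and let $B=\W(F)$. Under $\W(F\times D_m)\simeq B\otimes A_m$, the functor induced by the $i$th collar is an equivalence $\W(F\times T^*[0,1])\simeq B$ followed by $b\mapsto b\otimes S_i$.
\end{lemma}

\begin{proof}
The collar functor is fully faithful by (W4). The functor $b\mapsto b\otimes S_i$ is fully faithful because $S_i$ is exceptional. By (W1), both images generate the same thick subcategory, namely the one generated by the products of $\gamma_i$ with Lagrangians in $F$.
\end{proof}

We will never need to identify these equivalences.

\subsection{Lefschetz fibrations}

\begin{prop}\label{prop:lefschetz}
Let $X$ be a Weinstein manifold of dimension $2n\ge2$ with $\W(X)\ne0$. There is a Weinstein manifold $F$ of dimension $2n-2$ such that $\W(X)$ is a localization of a pushout \eqref{eq:pushout} with $B=\W(F)$.
\end{prop}

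\begin{proof}
By \cite[Theorem 1.10]{GP}, $X$ is deformation equivalent to the total space of a Lefschetz fibration with Weinstein fiber $F$ and some number $m$ of critical points. We have $m\ge1$, since otherwise $\W(X)=0$. Restrict the grading/orientation data to $F$. Place a stop at a fiber at infinity, and call the resulting sector $X^\circ$. By (W3), $\W(X)$ is a localization of $\W(X^\circ)$.

Cut the base along $m$ arcs, each separating off one critical value. This decomposes $X^\circ$ into $F\times D_m$ and sectors $X_1,\dots,X_m$, with $X_i$ glued to the $i$th collar. Each $X_i$ is the sector of a Lefschetz fibration with one critical point. Its wrapped Fukaya category is generated by the thimble \cite[Corollary 1.17]{GPS}. The thimble has endomorphism algebra $k$, because rotating its vanishing path toward the stop gives a cofinal sequence of wrappings that meet it only at the critical point. So $\W(X_i)\simeq k$, as is also used in \cite[Section 4.4]{HHL}. Now apply (W2) and Lemma \ref{lem:collar}, absorbing the equivalences of that lemma into the functors $v_i$.
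\end{proof}

\subsection{Closing up a sector}

Let $X$ be a Weinstein sector with symplectic boundary $F$. Glue $X$ to collar $2$ of $F\times D_2$, and join collars $0$ and $1$ by a copy of $F\times T^*[0,1]$. The result $X'$ is the gluing of $X$ to the product of $F$ with a once-stopped annulus. Up to deformation, it is a Weinstein manifold of the same dimension as $X$ \cite[Section 3.1]{Eli}. The grading/orientation data extend to $X'$ by taking a product on the new piece.

\begin{prop}\label{prop:close}
The category $\W(X)$ is a retract of $\W(X')$.
\end{prop}

\begin{proof}
Put $B=\W(F)$ and $C=\W(X)$. It suffices to extend the identity of $D(C)$ to a cocontinuous functor $D(\W(X'))\to D(C)$.

A cocontinuous functor $D(B\otimes A_2)\to D(C)$ is a natural transformation $\eta\colon\Phi_1\to\Phi_2$ of cocontinuous functors $D(B)\to D(C)$. Its restrictions along $S_1$, $S_0$, and $S_2$ are $\Phi_1$, $\Phi_2$, and $\cone(\eta)$. By (W2) and Lemma \ref{lem:collar}, we need to find $\eta$ with
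\[ \cone(\eta)\simeq\Phi\qquad\text{and}\qquad\Phi_1\simeq\Phi_2\sigma . \]
Here $\Phi\colon D(B)\to D(C)$ is determined by the collar of $X$, and the autoequivalence $\sigma$ of $D(B)$ is determined by the joining of the other two collars. Take $\eta$ to be the inclusion $\bigoplus_{j\ge1}\Phi\sigma^j\to\bigoplus_{j\ge0}\Phi\sigma^j$.
\end{proof}

\section{Applications: the optimal bound}\label{sec:app}

\subsection{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:structure}]
We first show by induction that $\adim\W(X)\le n$ for every Weinstein manifold $X$ of dimension $2n$. If $n=0$, then $\W(X)$ is a finite disjoint union of copies of $k$. If $\W(X)=0$, there is nothing to prove. Otherwise, combine Propositions \ref{prop:lefschetz} and \ref{prop:step} with Lemma \ref{lem:calculus}(a).

By Proposition \ref{prop:split}, $\W(X)$ is then a retract of $P\otimes\bZ$ for a finite linear category $P$ with $\hd P\le n$. By Proposition \ref{prop:close}, the same holds for every Weinstein sector of dimension $2n$. This is Theorem \ref{thm:structure}. Since $\hd(P\otimes\bZ)\le n+1$ and $\W(X)$ is smooth, Lemma \ref{lem:retract} gives Theorem \ref{thm:upper}.
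\end{proof}

\begin{remark}
For a Weinstein manifold $X$, the parameter $t$ costs nothing when objects are treated one at a time. Each $M\in\Perf\W(X)$ is a summand of $Lg_!g^*(M\otimes R)$. The resolution of $\Delta_P$ builds $g^*(M\otimes R)$ in $n+1$ steps from objects $x\otimes V$, with $x\in P$ and $V\in\T$. The weights of the generators and relations of $V$ lie in a range independent of $M$. So $V$ is a sum of shifts of cyclic modules from a fixed finite list. Compactness of $M$ then gives $\Rdim\W(X)\le n$.
\end{remark}

\subsection{The lower bound}\label{sec:lower}

Let $\Lambda$ be the Bondal quiver. It has arrows $a,a'\colon1\to2$ and $b,b'\colon2\to3$, with relations $ba=b'a'=0$. It is isomorphic to its opposite, and we regard its modules as quiver representations.

Glue two copies of $D_3$ by identifying their $i$th collars for $i=1,2,3$. The result $\Sigma$ is a once-punctured torus with two stops. In each copy, suitable shifts of $\gamma_1,\gamma_2,\gamma_3$ span the quiver $1\to2\to3$ with zero composite. Choose the grading on $\Sigma$ so that these shifts match. Then (W2) gives $\W(\Sigma)\simeq\Lambda$; see also \cite{LP}.

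We compare $\Lambda$ with $A_9$. Every perfect complex over $A_m$ is a sum of shifts of interval modules, and the \emph{length} of an interval module is its dimension. The first lemma shows that any given generator for $\Lambda$ misses the middle length after a suitable restriction.

\begin{lemma}\label{lem:cover}
Let $\KK/k$ be a field extension and let $G\in\Perf(\Lambda\otimes\KK)$. There are cocontinuous $k$-linear functors $\varphi\colon D(A_9)\to D(\Lambda)$ and $\psi\colon D(\Lambda)\to D(A_9)$, preserving perfect objects, with the following properties. The identity is a summand of $\psi\varphi$, and no shift of an interval module of length five is a summand of $(\psi\otimes\KK)(G)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the total dimension over $\KK$ of the cohomology of $G$ at the vertices $1$ and $2$. Put $\ell=3(2\rho+1)$.

Start with the quiver $1\xrightarrow{a}2\xrightarrow{b}3$, and attach an arm with $\ell$ new vertices at each of its three vertices. The arms at $1$ and $2$ are zigzags with arrows labeled $a',a,a',\dots$, and the arm at $3$ is a zigzag with arrows labeled $b',b,b',\dots$. Orient the arrows so that the labels define a map to the quiver of $\Lambda$. Let $Y$ be this tree with the single relation $ba=0$, and let $f\colon Y\to\Lambda$ be the resulting functor.

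The arrows at any one vertex of $Y$ have distinct labels, so paths lift uniquely when they lift. Hence $Y(x,y)$ is identified with the span of those nonzero paths in $\Lambda(fx,fy)$ that lift to a path from $x$ to $y$. The remaining paths span a complementary sub-bimodule. Indeed, if a path lifts after composition with an arrow of $Y$, then the lift ends or begins with that arrow, and the original path lifts too. So the identity is a summand of $f^*f_!$.

An object of $D(Y)$ consists of maps $X_1\to X_2\to X_3$, a null-homotopy of their composite, and a representation of each arm extending $X_i$. Derived reflection functors at the new vertices reorient the arms arbitrarily and leave the $X_i$ unchanged. We may therefore write the arms as
\[ U_\ell\to\cdots\to U_1\to X_1,\qquad X_2\to V_1\to\cdots\to V_\ell,\qquad X_3=W_0\to\cdots\to W_\ell . \]
Replace each $W_j$ by the fiber $K_j$ of $X_2\to W_j$. The null-homotopy becomes a map $X_1\to K_0$. We obtain an equivalence $\Theta\colon D(Y)\to D(A_{3\ell+3})$, which sends the object to the chain
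\[ U_\ell\to\cdots\to U_1\to X_1\to K_0\to\cdots\to K_\ell\to X_2\to V_1\to\cdots\to V_\ell . \]

Decompose $\Theta f^*G$ into shifts of interval modules over $\KK$. Call an interval \emph{long} if it contains the position of $X_1$ or of $X_2$. There are at most $\rho$ long intervals. Every other interval lies within one of the three blocks $U$, $K$, and $V$. The endpoints of the long intervals cut each block into at most $2\rho+1$ pieces. So each block has three consecutive positions such that every long interval contains all three or none of them.

Let $j\colon A_9\to A_{3\ell+3}$ be the inclusion of these nine positions. Under $j^*$, a long interval restricts to one of length $0$, $3$, $6$, or $9$. Any other interval restricts to one of length at most $3$. Since $j^*j_!$ is the identity, we can take $\varphi=f_!\Theta^{-1}j_!$ and $\psi=j^*\Theta f^*$.
\end{proof}

Let $\mathcal G$ be the class of $A_9$-bimodules $I\boxtimes I'$, where $I$ and $I'$ are shifts of interval modules and $I$ does not have length five. A map of bimodules is a \emph{ghost} if $\Hom(T,-)$ sends it to zero for every $T\in\mathcal G$. In the next lemma, $\Hom$ denotes morphisms of degree zero in the homotopy category.

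\begin{lemma}\label{lem:ghosts}
There are ghosts $\alpha\colon\Delta_{A_9}\to\Phi$ and $\beta\colon\Phi\to\Psi$ with $\beta\alpha\ne0$.
\end{lemma}

\begin{proof}
We use the standard description of $\Perf A_9$. Its indecomposable objects are $[a,b]$ for integers $a<b<a+10$. We have $E_b=[0,b]$ and $[a,b][1]=[b,a+10]$. For $0\le a<b\le9$, the object $[a,b]$ is an interval module of length $b-a$. The space $\Hom([a,b],[c,d])$ is $k$ if
\begin{equation}\label{eq:hom}
a\le c<b\le d<a+10,
\end{equation}
and it is zero otherwise. The Serre functor is $\nu[a,b]=[b-1,a+9]$.

Let $\Phi=(\nu^{-1}[1])^4$, so that $\Phi[a,b]=[a+4,b+4]$ and $\Phi\nu^{-1}[a,b]=[b-5,a+5]$. By \eqref{eq:hom},
\begin{equation}\label{eq:vanish}
\Hom(I,\Phi I)=0=\Hom(I,\Phi\nu^{-1}I)\qquad\text{for }I=[a,b]\text{ with }b-a\ne5 .
\end{equation}
These are exactly the objects $I$ allowed in the definition of $\mathcal G$.

For any bimodule $M$ we have $\Hom(I\boxtimes I',M)=\Hom(I,MI')$. So the two-term resolution of $\Delta=\Delta_{A_9}$ gives an exact sequence
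\[ \Hom(\Delta,\Phi)\to\bigoplus_{b=1}^9\Hom(E_b,\Phi E_b)\to\bigoplus_{b=1}^8\Hom(E_b,\Phi E_{b+1}) . \]
By \eqref{eq:hom}, the middle term is $k$, coming from $b=5$, and the last term is zero. Hence there is a nonzero $\alpha\colon\Delta\to\Phi$. It acts on $\Hom(I,I')$ by $x\mapsto\alpha_{I'}x=\Phi(x)\alpha_I$. Since $\alpha_I=0$ by \eqref{eq:vanish}, $\alpha$ is a ghost.

The algebra $A_9^{op}\otimes A_9$ is finite-dimensional of finite global dimension, so perfect bimodules have a Serre functor. Let $\Psi$ be its value on $\Delta$. Then $\Hom(M,\Psi)=\Hom(\Delta,M)^\vee$ for perfect $M$. Choose $\beta\colon\Phi\to\Psi$ pairing nontrivially with $\alpha$, so that $\beta\alpha\ne0$. By this duality, $\beta$ is a ghost provided that every composite
\[ \Delta\to I\boxtimes I'\to\Phi \]
with $I\boxtimes I'\in\mathcal G$ vanishes.

Serre duality for $A_9$ identifies $I\boxtimes I'$ with $\Hom(-,\nu I')^\vee\otimes I$. The Yoneda lemma then gives $\Hom(\Delta,I\boxtimes I')=\Hom(I',\nu^{-1}I)$, naturally in $I'$. So every map $\Delta\to I\boxtimes I'$ factors through $I\boxtimes\nu^{-1}I$. Finally, $\Hom(I\boxtimes\nu^{-1}I,\Phi)=\Hom(I,\Phi\nu^{-1}I)$, which is zero by \eqref{eq:vanish}.
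\end{proof}

To pass to higher dimensions we restrict to the generic point of a torus, following Rouquier's lower bound for varieties \cite{Rou}.

\begin{prop}\label{prop:lower}
For every $n\ge1$, we have $\Ddim\bigl(\Lambda\otimes k[z_1^{\pm1},\dots,z_{n-1}^{\pm1}]\bigr)\ge n+1$.
\end{prop}

\begin{proof}
Suppose not, and let $\KK=k(z_1,\dots,z_{n-1})$. Localizing on both sides gives $\Delta_\Lambda\otimes\KK\in\langle G\boxtimes G'\rangle_{n+1}$ for some $G,G'\in\Perf(\Lambda\otimes\KK)$. Here $\KK$ is the diagonal bimodule over $\KK\otimes_k\KK$, and $\boxtimes$ is still taken over $k$.

Apply Lemma \ref{lem:cover} to $G$. Compose with $\psi\otimes\KK$ on the left and with $\varphi\otimes\KK$ on the right. This takes $G\boxtimes G'$ to a product bimodule over $A_9\otimes\KK$ whose first factor is $(\psi\otimes\KK)(G)$. Both factors are sums of shifts of interval modules over $\KK$. Therefore
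\begin{equation}\label{eq:contradiction}
\Delta_{A_9}\otimes\KK\in\bigl\langle T\otimes(\KK\otimes_k\KK)\bigr\rangle_{n+1}
\end{equation}
for some finite sum $T$ of objects of $\mathcal G$.

The Koszul resolution shows that $\Ext^*_{\KK\otimes_k\KK}(\KK,\KK)$ is an exterior algebra on classes $\partial_1,\dots,\partial_{n-1}$ of degree one. Consider the $n+1$ maps
\[ \Delta_{A_9}\otimes\KK\xrightarrow{\alpha\otimes1}\Phi\otimes\KK\xrightarrow{\beta\otimes1}\Psi\otimes\KK\xrightarrow{1\otimes\partial_1}\cdots\xrightarrow{1\otimes\partial_{n-1}}\Psi\otimes\KK[n-1] . \]
Each induces zero on $\Hom^*(T\otimes(\KK\otimes_k\KK),-)$. For the first two this is Lemma \ref{lem:ghosts}. For the others it holds because $\partial_i$ is zero on cohomology. By \eqref{eq:contradiction} and the ghost lemma \cite[Lemma 4.11]{Rou}, their composite vanishes. But the composite is $\beta\alpha\otimes\partial_{n-1}\cdots\partial_1$, which is nonzero by the K\"unneth formula.
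\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $X=\Sigma\times T^*T^{n-1}$, with the canonical data on the second factor. By \cite{Abo} and (W1),
\[ \W(X)\simeq\Lambda\otimes k[z_1^{\pm1},\dots,z_{n-1}^{\pm1}] . \]
Closing up $X$ attaches an annulus at each of the two stops of $\Sigma$, so $X'=X_n$. Lemma \ref{lem:retract} and Propositions \ref{prop:close} and \ref{prop:lower} give $\Ddim\W(X_n)\ge\Ddim\W(X)\ge n+1$. The reverse inequality is Theorem \ref{thm:upper}.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{On gradings and coefficients}

The proof of Lemma \ref{lem:filling} uses complexes in a bounded range of degrees, and it uses that they have finitely many indecomposable types. The first requires a $\ZZ$-grading and the second requires a field. We have not removed either assumption.

\begin{question}
Does $\Ddim\W(X)\le n+1$ hold over $\ZZ$? Does it hold for the $\ZZ/2$-graded category when $2c_1(X)\ne0$?
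\end{question}

\subsection{On the geometric bounds}

Our argument splits off summands and does not construct a Hamiltonian. It also says nothing about Liouville manifolds that are not Weinstein. By Theorem \ref{thm:lower}, the number $n+2$ below could not be lowered.

\begin{question}
After a Weinstein homotopy, does every Weinstein manifold of dimension $2n$ admit a Hamiltonian as in \eqref{eq:hhl} with at most $n+2$ action values?
\end{question}

\end{document}
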